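\documentclass[12pt]{amsart}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Linearized Boltzmann equation on a torus]
{The Linearized Boltzmann Equation on a Torus without the Mixture Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of K.-C. Wu's theorem that a solution of the linearized
hard sphere Boltzmann equation on a torus, with non-smooth data, is the sum of
a fluid part, a kinetic part and an exponentially decaying $H^2_x$ remainder.
The kinetic waves are measured in a weighted $L^2$ norm in time. In this norm
Plancherel's theorem shows that each collision gains half a derivative in
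space, and this is all that the remainder requires. The proof uses no mixture
lemma, no splitting of the collision kernel and no derivative in velocity.
\end{abstract}

\maketitle

\section{Introduction}

Consider a hard sphere gas in the unit torus, with Knudsen number $\eps>0$.
When length and time are measured in units of $\eps$, the domain becomes
$\T^3_{1/\eps}=\R^3/\eps^{-1}\mathbb Z^3$. Write the density as $w+w^{1/2}f$,
where $w(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. To first order, $f$ solves
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\pa_tf+\xi\cdot\nabla_xf=Lf\,,\qquad
(x,t,\xi)\in\T^3_{1/\eps}\times\R^+\times\R^3\,,\\[4pt]
f(x,0,\xi)=I(x,\xi)\,,
\end{array}\right.
\end{equation}
where $L$ is the linearized collision operator. We denote the solution by
$f=\G^t_\eps I$, and we impose the zero mean condition
\begin{equation}\label{mean}
\int_{\T^3_{1/\eps}}\int_{\R^3}\{1,\xi,|\xi|^2\}\,w^{1/2}I\,d\xi\,dx=0\,.
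\end{equation}

Our norms are those of \cite{Wu}. We abbreviate the norm of
$L^2_\xi=L^2(\R^3)$, and the operator norm on this space, to $\|\cdot\|$, and
we put $\|g\|_{L^\infty_{\xi,\beta}}=\sup_\xi(1+|\xi|)^\beta|g(\xi)|$.
Sobolev norms in $x$ refer to the normalized measure $\eps^3dx$. Thus, with
$\eta$ ranging over $2\pi\eps\mathbb Z^3$,
$$
\hat g_\eta(\xi)=\eps^3\int_{\T^3_{1/\eps}}g(x,\xi)e^{-i\eta\cdot x}dx\,,\qquad
\|g\|^2_{H^s_xL^2_\xi}=\sum_\eta(1+|\eta|^2)^s\|\hat g_\eta\|^2\,.
$$
Positive constants $C$, $c$ never depend on $\eps$, $\eta$, $t$ or $I$.

We quote two classical results, both of which are also quoted in \cite{Wu}.
The first is Hilbert's formula for $L$.

\begin{proposition}[\cite{CIP}]\label{p1}
We have $L=-\nu(\xi)+K$, where $\nu(\xi)\ge\nu_0>0$ and $K$ is the integral
operator with kernel
$$
W(\xi,\xi_*)=\frac{c_1}{|\xi-\xi_*|}
\exp\Big\{-\frac{(|\xi|^2-|\xi_*|^2)^2}{8|\xi-\xi_*|^2}
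-\frac{|\xi-\xi_*|^2}{8}\Big\}
-c_2|\xi-\xi_*|\exp\Big\{-\frac{|\xi|^2+|\xi_*|^2}{4}\Big\}\,,
$$
for some numerical constants $c_1,c_2>0$.
\end{proposition}

Since $|\xi|^2+|\xi_*|^2\ge|\xi-\xi_*|^2/2$, it follows that
\begin{equation}\label{ker}
|W(\xi,\xi_*)|\le\phi(|\xi-\xi_*|)\,,\qquad \phi(r)=Cr^{-1}e^{-r^2/16}\,.
\end{equation}
The function $\phi$ is decreasing, and $\phi(|z|)$ is integrable both on $\R^3$
and on $\R^2$. By Young's inequality $K$ is bounded on $L^2_\xi$. It is also
bounded on $L^\infty_{\xi,\beta}$ for $\beta\ge0$, because
$1+|\xi|\le(1+|\xi-\xi_*|)(1+|\xi_*|)$.

The second result is the spectral decomposition of $B_\eta=L-i\xi\cdot\eta$,
which defines the fluid part. See \cite[Theorems 1 and 2]{Ger} for a recent
account.

\begin{proposition}[\cite{EP,Ukai,UY}]\label{p2}
There are $\delta,a,b>0$ such that, for every $\eta\in\R^3$, the operator
$B_\eta$ generates a strongly continuous semigroup on $L^2_\xi$ of the form
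\begin{equation}\label{spec}
e^{tB_\eta}=F_\eta(t)+\Pi_\eta(t)\,,\qquad\|\Pi_\eta(t)\|\le Ce^{-2at}\,,
\end{equation}
where $F_\eta(t)$ is as follows.

\noindent{\rm(i)} If $|\eta|>2\pi\delta$, then $F_\eta(t)=0$.

\noindent{\rm(ii)} If $0<|\eta|\le2\pi\delta$, then
$F_\eta(t)=\sum_je^{\sigma_j(\eta)t}P_j(\eta)$. Here the $\sigma_j(\eta)$ are
the eigenvalues of $B_\eta$ near $0$, of total multiplicity five, the
$P_j(\eta)$ are their spectral projections, and
$$
{\rm Re}\,\sigma_j(\eta)\le-2b|\eta|^2\,,\qquad\|P_j(\eta)\|\le C\,.
$$

\noindent{\rm(iii)} $F_0(t)$ is the orthogonal projection onto the span of
$\{1,\xi,|\xi|^2\}w^{1/2}$.
\end{proposition}

Decreasing $a$ if necessary, we assume that $4a\le\nu_0$. The bound in
\eqref{spec} does not decay in $|\eta|$, so it provides no regularity in $x$.
The following is the main theorem of \cite{Wu}, with the dependence on the data
written out.

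\begin{theorem}\label{main}
Let $\beta>3/2$. Suppose that $I$ satisfies \eqref{mean}, that
$M=\|I\|_{L^\infty_xL^\infty_{\xi,\beta}}<\infty$, and that the support of $I$
in $x$ has Lebesgue measure at most $m$. Then
$$
\G^t_\eps I=\G^t_{\eps,F}I+\G^t_{\eps,K}I+\G^t_{\eps,R}I\,,
$$
with the following estimates for all $t\ge0$. Fix any $\delta_0\in(0,\delta)$.
For every $s\ge0$ the fluid part satisfies
$$
\begin{array}{lll}
{\rm(i)}&\G^t_{\eps,F}I=0&\text{if }\eps>\delta\,,\\[5pt]
{\rm(ii)}&\|\G^t_{\eps,F}I\|_{H^s_xL^2_\xi}\le C_sMe^{-c\eps^2t}
&\text{if }\delta_0\le\eps\le\delta\,,\\[5pt]
{\rm(iii)}&\|\G^t_{\eps,F}I\|_{H^s_xL^2_\xi}
\le C_s\,mM(1+t)^{-3/2}e^{-c\eps^2t}\quad&\text{if }0<\eps<\delta_0\,.
\end{array}
$$
For every $\eps>0$ the kinetic part and the remainder part satisfy
\begin{equation}\label{KR}
\|\G^t_{\eps,K}I\|_{L^\infty_xL^\infty_{\xi,\beta}}\le CMe^{-ct}\,,\qquad
\|\G^t_{\eps,R}I\|_{H^2_xL^2_\xi}\le CMe^{-ct}\,.
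\end{equation}
\end{theorem}

The difficulty lies in the last estimate, since $I$ has no regularity. Wu
obtains it by the method of Liu and Yu \cite{LY}. The operator $K$ is split
into a singular and a regular part. The regular part creates two derivatives in
$\xi$, and the mixture lemma turns them into two derivatives in $x$. That lemma
was first proved from the explicit solution of the damped transport equation
\cite{LY,KLN}. Wu proves it with the vector field $t\nabla_x+\nabla_\xi$, which
also underlies the iterated averaging lemma of Gualdani, Mischler and Mouhot
\cite{GMM}. His argument needs commutator estimates of first and second order,
the expansion of a fourfold time integral, and cancellations to deal with the
second derivatives of $W$. Later versions, by Li, Yang and Zhong \cite{LYZ3} in
frequency space and by Lin, Wang and Wu \cite[Lemma 3.2]{LWW}, ask for no
velocity regularity of the data and spend three collisions on each derivative.
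All the proofs of the mixture lemma that we know differentiate in $\xi$.

The mixture lemma bounds a kinetic wave at each fixed time. Our observation is
that Theorem \ref{main} needs less. The last kinetic wave enters the equation
of the remainder only as a source, so a weighted $L^2$ bound in time suffices.
In such a norm one step of the Picard iteration is a Fourier multiplier in $t$,
and \eqref{ker} shows that its norm is $O(|\eta|^{-1/2})$. The steps can then be
estimated one at a time, and four of them give $H^2_x$.

This one-step estimate, Lemma \ref{half} below, rests on known ideas. It is an
adjoint form of the $L^2$ averaging lemma of Golse, Lions, Perthame and Sentis
\cite{GLPS}. Bounds of the form
$\|K(\lambda+\nu+i\xi\cdot\eta)^{-1}\|\le C|\eta|^{-\theta}$ are a standard tool
for locating the spectrum; see \cite{UY} and \cite[Lemma 2.3]{LYZ1}. As we
recall, the exponent $\theta=1/2$ appears in later spectral work such as
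\cite{LYZ2}, and we claim no novelty for it. The closest use of averaging that
we know is by Chen, Chuang, Hsia and Su \cite[Lemma 1.2]{CCHS}, following
earlier work of Chuang. For the stationary equation they show, without velocity
derivatives, that $K(\nu+\xi\cdot\nabla_x)^{-1}K$ gains half a derivative in
$x$. Our contribution is to replace the mixture lemma by a time-dependent
estimate of this kind, which we prove in a few lines. The comparison of the
Picard iteration with the spectral decomposition, and the treatment of the
fluid part, follow \cite{LY,Wu}.

Section \ref{s2} separates the long waves from the short waves, and Section
\ref{s3} estimates the fluid part. Section \ref{s4} constructs the kinetic part
and bounds the remainder. Lemma \ref{half} is proved in the appendix.

\section{Long Waves and Short Waves}\label{s2}

Since $\beta>3/2$, we have $\|I(x,\cdot)\|\le CM$. Parseval's identity and the
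definition of $\hat I_\eta$ therefore give
\begin{equation}\label{data}
\sum_\eta\|\hat I_\eta\|^2\le CM^2\,,\qquad\|\hat I_\eta\|\le C\eps^3mM\,.
\end{equation}
The solution of \eqref{eq} has the modes
$\hat f_\eta(t)=e^{tB_\eta}\hat I_\eta$. We call a mode a long wave if
$|\eta|\le2\pi\delta$, and a short wave otherwise. As in \cite{Wu}, the fluid
part is
\begin{equation}\label{fluid}
\G^t_{\eps,F}I=\sum_{|\eta|\le2\pi\delta}e^{i\eta\cdot x}F_\eta(t)\hat I_\eta\,.
\end{equation}

For a function $g(t,\xi)$, set
$$
\tn{g}=\Big(\int_0^\infty e^{2at}\|g(t)\|^2dt\Big)^{1/2}\,.
$$
This norm of a source controls, at every time, the short wave that it produces.

\begin{lemma}[Short waves]\label{short}
Let $|\eta|>2\pi\delta$ and $\tn{g}<\infty$. The mild solution of
$\pa_tu=B_\eta u+Kg$, $u(0)=0$, satisfies $\|u(t)\|\le Ce^{-at}\tn{g}$.
\end{lemma}

\begin{proof}
Here $e^{tB_\eta}=\Pi_\eta(t)$. By Duhamel's formula, \eqref{spec} and the
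Cauchy--Schwarz inequality,
\[
\|u(t)\|\le C\int_0^te^{-2a(t-s)}\|g(s)\|\,ds
=Ce^{-at}\int_0^te^{-a(t-s)}\,e^{as}\|g(s)\|\,ds\le Ce^{-at}\tn{g}\,.\qedhere
\]
\end{proof}

\section{Fluid Part}\label{s3}

We prove (i)--(iii) of Theorem \ref{main}. By \eqref{mean}, the term $\eta=0$
in \eqref{fluid} vanishes. Every other frequency has $|\eta|\ge2\pi\eps$, so no
term is left when $\eps>\delta$. This is (i).

For $2\pi\eps\le|\eta|\le2\pi\delta$, Proposition \ref{p2} gives
\begin{equation}\label{heat}
(1+|\eta|^2)^{s/2}\|F_\eta(t)\|\le C_se^{-2b|\eta|^2t}
\le C_se^{-b\eps^2t}e^{-b|\eta|^2(1+t)}\,.
\end{equation}
Together with the first bound in \eqref{data}, this proves (ii).

For (iii), we apply the triangle inequality to \eqref{fluid}, and use
\eqref{heat} with the second bound in \eqref{data}:
$$
\|\G^t_{\eps,F}I\|_{H^s_xL^2_\xi}
\le C_s\,mMe^{-b\eps^2t}\,\eps^3\sum_{\eta\ne0}e^{-b|\eta|^2(1+t)}\,.
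$$
On the cube of side $2\pi\eps$ centered at a frequency $\eta\neq0$, every point
$y$ has $|y|\le2|\eta|$. These cubes do not overlap, so
$$
(2\pi\eps)^3\sum_{\eta\ne0}e^{-b|\eta|^2(1+t)}
\le\int_{\R^3}e^{-b|y|^2(1+t)/4}dy=C(1+t)^{-3/2}\,.
$$
This proves (iii). The same computation bounds
$\|\G^t_{\eps,F}I\|_{L^\infty_xL^2_\xi}$.

\section{Kinetic Part and Remainder Part}\label{s4}

Let $\mathbb S^tg(x,\xi)=e^{-\nu(\xi)t}g(x-t\xi,\xi)$ be the damped transport
semigroup, and let
$$
(\mathcal Tg)(t)=\int_0^t\mathbb S^{t-s}Kg(s)\,ds\,.
$$
On the mode of frequency $\eta$, this operator acts as
$$
(\mathcal T_\eta g)(t,\xi)
=\int_0^te^{-(\nu(\xi)+i\xi\cdot\eta)(t-s)}(Kg)(s,\xi)\,ds\,.
$$
The kinetic waves are the Picard iterates $h^{(0)}=\mathbb S^tI$ and
$h^{(j+1)}=\mathcal Th^{(j)}$. We define
$$
\G^t_{\eps,K}I=\sum_{j=0}^4h^{(j)}(t)\,,\qquad
R(t)=\G^t_{\eps,R}I=\G^t_\eps I-\G^t_{\eps,F}I-\G^t_{\eps,K}I\,.
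$$

\begin{lemma}[Kinetic waves]\label{kin}
For every $j\ge0$ and every $\eta$,
$$
\|h^{(j)}(t)\|_{L^\infty_xL^\infty_{\xi,\beta}}\le C_jMe^{-2at}\,,\qquad
\|\hat h^{(j)}_\eta(t)\|\le C_je^{-2at}\|\hat I_\eta\|\,.
$$
\end{lemma}

\begin{proof}
In either norm $K$ is bounded, and damped transport for a time $t$ has norm at
most $e^{-\nu_0t}\le e^{-4at}$. Both bounds follow by induction on $j$, since
$\int_0^te^{-4a(t-s)}e^{-2as}ds\le e^{-2at}/(2a)$.
\end{proof}

This proves the first estimate in \eqref{KR}. For the second we use the next
lemma, whose proof is in the appendix.

\begin{lemma}[Half-derivative lemma]\label{half}
If $\eta\ne0$ and $\tn{g}<\infty$, then
$$
\tn{\mathcal T_\eta g}\le C|\eta|^{-1/2}\,\tn{g}\,.
$$
\end{lemma}

\begin{proof}[End of the proof of Theorem \ref{main}]
By \eqref{data}, it is enough to show that for every $\eta$
\begin{equation}\label{mode}
(1+|\eta|^2)\|\hat R_\eta(t)\|\le Ce^{-at}\|\hat I_\eta\|\,.
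\end{equation}

For a long wave the factor $1+|\eta|^2$ is bounded, and
$\hat R_\eta=\Pi_\eta\hat I_\eta-\sum_{j=0}^4\hat h^{(j)}_\eta$. Hence
\eqref{mode} follows from \eqref{spec} and Lemma \ref{kin}.

A short wave has no fluid part, so
$\hat R_\eta=\hat f_\eta-\sum_{j=0}^4\hat h^{(j)}_\eta$. Duhamel's formula
$f=h^{(0)}+\mathcal Tf$ then gives
$\hat R_\eta=\mathcal T_\eta(\hat R_\eta+\hat h^{(4)}_\eta)$. As $K$ is
bounded, this says that $\hat R_\eta$ is the mild solution of
\begin{equation}\label{tail}
\pa_t\hat R_\eta=B_\eta\hat R_\eta+K\hat h^{(4)}_\eta\,,\qquad
\hat R_\eta(0)=0\,.
\end{equation}
We apply Lemma \ref{short}, then Lemma \ref{half} four times, and finally Lemma
\ref{kin} with $j=0$:
$$
\|\hat R_\eta(t)\|\le Ce^{-at}\tn{\mathcal T_\eta^4\hat h^{(0)}_\eta}
\le Ce^{-at}|\eta|^{-2}\tn{\hat h^{(0)}_\eta}
\le Ce^{-at}|\eta|^{-2}\|\hat I_\eta\|\,.
$$
Since $|\eta|>2\pi\delta$, this gives \eqref{mode}.
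\end{proof}

\noindent\textbf{Remark.}
(i) If the kinetic part is taken to be $\sum_{j=0}^Nh^{(j)}$, the same proof
bounds the remainder in $H^{N/2}_xL^2_\xi$ by
$C_Ne^{-at}\|I\|_{L^2_xL^2_\xi}$.

\smallskip
\noindent(ii) The proof also gives \eqref{KR} for the particular kinetic and
remainder parts constructed in \cite{Wu}. There $K=K_s+K_r$, where $K_s$ has
the kernel $W$ cut off to small $|\xi-\xi_*|$. By \eqref{ker}, a small cut-off
radius makes the norm of $K_s$ at most $\nu_0/2$ on $L^2_\xi$ and on
$L^\infty_{\xi,\beta}$. The kinetic part is $\sum_{j=-1}^4h^{(j)}$, where now
$$
h^{(-1)}(t)=\mathbb S^tI+\int_0^t\mathbb S^{t-s}K_sh^{(-1)}(s)\,ds\,,\qquad
h^{(0)}(t)=\int_0^t\mathbb S^{t-s}K_rh^{(-1)}(s)\,ds\,,
$$
and $h^{(j)}=\mathcal T^jh^{(0)}$ for $j\ge1$. Since $\nu_0/2\ge2a$, Gronwall's
inequality gives the bounds of Lemma \ref{kin} for $j=-1$, and the same
induction gives them for $j\ge0$. Adding the equations of the six waves shows
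that \eqref{tail} still holds for short waves. The proof of \eqref{mode} is
then unchanged.

\section{Appendix: Proof of the Half-Derivative Lemma}

Let $v=e^{at}g$, extended by zero to $t<0$, and let $\tilde v(\tau,\xi)$ be its
unitary Fourier transform in $t$. For fixed $\xi$, the function
$e^{at}\mathcal T_\eta g$ is the convolution in $t$ of $Kv$ with
$\mathbf 1_{\{t>0\}}e^{-(\nu(\xi)-a+i\xi\cdot\eta)t}$. The operator $K$ acts
only on $\xi$, so the Fourier transform of this convolution is
$$
\frac{K\tilde v(\tau,\xi)}{\nu(\xi)-a+i(\tau+\xi\cdot\eta)}\,.
$$
We have $\nu-a\ge a$. By \eqref{ker} and the Cauchy--Schwarz inequality,
$$
|K\tilde v(\tau,\xi)|^2
\le C\int_{\R^3}\phi(|\xi-\xi_*|)\,|\tilde v(\tau,\xi_*)|^2d\xi_*\,.
$$
The theorems of Plancherel and Tonelli now give
\begin{equation}\label{pl}
\tn{\mathcal T_\eta g}^2\le C\int_\R\int_{\R^3}|\tilde v(\tau,\xi_*)|^2
\bigg[\int_{\R^3}\frac{\phi(|\xi-\xi_*|)}{a^2+(\tau+\xi\cdot\eta)^2}\,d\xi\bigg]
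d\xi_*\,d\tau\,.
\end{equation}
Write $\xi=\xi_*+r\eta/|\eta|+z$ with $r\in\R$ and $z\perp\eta$. Since $\phi$
is decreasing, $\phi(|\xi-\xi_*|)\le\phi(|z|)$. The bracket is therefore at
most
$$
\int_{\R^2}\phi(|z|)\,dz\int_\R\frac{dr}{a^2+(\tau+\xi_*\cdot\eta+r|\eta|)^2}
=\frac{\pi}{a|\eta|}\int_{\R^2}\phi(|z|)\,dz=\frac{C}{|\eta|}\,.
$$
Finally $\iint|\tilde v|^2d\xi_*\,d\tau=\tn{g}^2$, so \eqref{pl} yields
$\tn{\mathcal T_\eta g}^2\le C|\eta|^{-1}\tn{g}^2$. \qed

\end{document}
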